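\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\roads}{\mathcal{S}}
\newcommand{\kept}{\mathcal{T}}
\newcommand\dotprod[2]{\langle{#1}|{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Graph approximations of arbitrary finite-dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We approximate an arbitrary norm on $\R^n$, $n\ge2$, by graph metrics with small
additive error. For every $\eta>0$, there is an unweighted graph on $\Z^n$ of
maximum degree three whose error at distance $R$ is $O(R^\eta)$. If long
weighted edges are allowed, the degree and the error can both be bounded in
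terms of $n$ alone. In the plane, bounded error is attained by giving bounded
weights to the square grid. No assumption is made on the smoothness, the
curvature, or the faces of the unit ball.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{BI}, Burago and Ivanov ask which Riemannian or Finsler manifolds can be
approximated by a graph with bounded additive error. The vertices are to form a
net, and the graph is to be \emph{uniform}, meaning that its degrees are bounded
and its edge lengths lie between two positive constants. They show that the
Euclidean plane can be so approximated. An older form of the question, going
back to Erd\H os~\cite{PPS}, requires the vertex set to be $\Z^2$ and all edges
to have length one. Here the error obtained recently by Pach and
Tardos~\cite{PT} is $o(R^{5/6})$ at Euclidean distance $R$.

Additive error is the natural measure when one is interested in horofunctions.
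Quasi-isometries do not respect these functions, whereas a bounded change in the
metric changes them by a bounded amount. Walsh~\cite{Walsh} described the
Busemann points of an arbitrary finite-dimensional normed space by means of the
extreme sets of the dual ball, which can be arranged in complicated ways.
Periodic graphs only produce polyhedral norms. One would like to know how much of
the geometry of a general norm a graph can reproduce.

Our first theorem says that, for every norm and in every dimension, the exponent
of the error can be made arbitrarily small.

\begin{theorem}
\label{thm:unit}
Let $\|\cdot\|$ be a norm on $\R^n$, $n\ge2$, and let $\eta>0$. There exist a
constant $C$ and an unweighted graph $G$ of maximum degree three with vertex set
$\Z^n$ such that
\begin{equation*}
\|x-y\|-C\le d_G(x,y)\le\|x-y\|+C\|x-y\|^\eta
\qquad\text{for all $x,y\in\Z^n$.}
\end{equation*}
\end{theorem}

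The error becomes bounded if one drops a single requirement from the definition
of a uniform graph, the upper bound on the edge lengths.

\begin{theorem}
\label{thm:long}
For each $n\ge2$ there is a constant $C$ with the following property. Every
$n$-dimensional normed space has a $1$-separated, $C$-dense subset $P$ carrying a
graph of maximum degree at most $C$ whose path metric $d$, when each edge $xy$
is given length $\|x-y\|$, satisfies
\begin{equation*}
\|x-y\|\le d(x,y)\le\|x-y\|+C\qquad\text{for all $x,y\in P$.}
\end{equation*}
\end{theorem}

In dimension two, neither long edges nor crossings are needed. Let $e_1,e_2$ be
the standard basis.

\begin{theorem}
\label{thm:plane}
Let $\|\cdot\|$ be a norm on $\R^2$ and put $m:=\|e_1\|+\|e_2\|$. The
nearest-neighbour edges of $\Z^2$ can be given weights in $[0,m]$ so that the
shortest-path distance $d$ satisfies
\begin{equation*}
\big|\,d(x,y)-\|x-y\|\,\big|\le78\,m\qquad\text{for all $x,y\in\Z^2$.}
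\end{equation*}
\end{theorem}

It follows that the question of Burago and Ivanov has a positive answer for every
normed plane (Example~\ref{ex:uniform}). Theorem~\ref{thm:plane} also solves the
constant-error form of the ``squishy grid problem'' for all norms. Cai
\textit{et al.}~\cite{squishy} posed that problem for the Euclidean norm and
obtained error $O(R^{8/9})$. H\"aggstr\"om and Meester~\cite{HM} proved that every
norm is the time constant of some stationary first-passage percolation. Our
results replace their $o(R)$ by $O(1)$ in the plane and by $O(R^\eta)$ in higher
dimensions (Example~\ref{ex:fpp}). We do not decide whether bounded error is
always possible with unit edges, or with uniform graphs when $n\ge3$.

Theorems~\ref{thm:unit} and~\ref{thm:long} use networks of long straight roads.
This idea appears in~\cite{PPS,HM,squishy}, and Aldous and Kendall~\cite{AK} used
random lines to obtain logarithmic mean excess in the Euclidean plane. For a
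general norm, the directions and spacing of the roads must be adapted to the unit
ball. We do this using the order intervals of the cone over the ball, and we
bound the total density of the roads by polarity. That bound,
Lemma~\ref{lem:count}, is a version for cones of the volume-sensitive bound on
Macbeath regions of Arya, Arya, da Fonseca, and Mount~\cite{AAFM}.

In the proof of Theorem~\ref{thm:plane}, the use of weights depending only on the
row, and the resulting discrepancy problem, come from~\cite{BI}. That problem is
solved there by Fourier series for measures with a smooth positive density. We
solve it for all measures by a different argument.

\section{Preliminaries}

The facts about convex bodies that we use can be found in~\cite{Schneider}.

Let $V:=\R^n$, $n\ge2$, have norm $\|\cdot\|$ and closed unit ball $B$. Balls and
distances refer to this norm. We normalise volume so that $\vol B=1$, and give
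dual spaces the dual volume. From here to the end of Section~\ref{sec:long}, the
letter $C$ without a subscript denotes positive constants depending only on $n$.

We order $V\times\R$ by the cone $K:=\{(x,t)\mid\|x\|\le t\}$. For $z=(x,t)$,
write
\begin{equation*}
\pi(z):=x,\qquad t(z):=t,\qquad h(z):=t-\|x\|.
\end{equation*}
One may think of $z$ as a displacement $x$ together with permission to waste
length $h(z)$. For $z$ in the interior of $K$, define the symmetric convex bodies
\begin{equation*}
I_z:=\{w\in V\times\R\mid -z\le w\le z\}
\qquad\text{and}\qquad M_z:=\pi(I_z).
\end{equation*}
A point $(u,\tau)$ lies in $I_z$ exactly when $\|x\pm u\|\le t\pm\tau$ for both
signs. Hence $|t(w)|\le t(z)$ for $w\in I_z$, the fibres of $\pi$ in $I_z$ have
length at most $2h(z)$, and
\begin{equation}
\label{eqn:basic}
h(z)B\subset M_z\subset t(z)B,\qquad \vol I_z\le2h(z)\vol M_z.
\end{equation}

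Two interior points $z$ and $z'$ of $K$ are \emph{$\lambda$-comparable} if
$z\le\lambda z'$ and $z'\le\lambda z$, that is, if their Thompson distance is at
most $\log\lambda$. In this case $I_z\subset\lambda I_{z'}$ and
$M_z\subset\lambda M_{z'}$. A set of interior points is \emph{sparse} if no two
distinct elements of it are $2$-comparable.

\begin{lemma}
\label{lem:local}
The number of elements of a sparse set that are $\lambda$-comparable to a given
point $z$ is bounded in terms of $n$ and $\lambda$.
\end{lemma}
\begin{proof}
These elements lie in $\lambda I_z$. If two of them satisfy
$z'-z''\in I_z/(2\lambda)$, then $\pm(z'-z'')$ is at most $z'/2$ and at most
$z''/2$, and sparseness gives $z'=z''$. The bound follows by comparing volumes.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $Z$ be a sparse set such that $t(z)\ge T$ and $\epsilon\le h(z)\le2\epsilon$
for all $z\in Z$. Then
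\begin{equation*}
\sum_{z\in Z}\frac1{\vol M_z}\le\frac{C}{T\epsilon^{n-1}}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\xi=(\phi,\sigma)\in V^*\times\R$ act by
$\dotprod{\xi}{(x,t)}:=\sigma t-\phi(x)$. The dual cone is then
$K^*=\{(\phi,\sigma)\mid\|\phi\|_*\le\sigma\}$. Consider the convex body
\begin{equation*}
\Delta_z:=\{\xi\in K^*\mid\dotprod{\xi}{z}\le1\}.
\end{equation*}
For $\lambda>0$, we have $w\le\lambda z$ if and only if
$\dotprod{\xi}{w}\le\lambda$ for all $\xi\in\Delta_z$. So $I_z$ is the polar of
$\conv(\Delta_z\cup-\Delta_z)$, which is contained in $\Delta_z-\Delta_z$. The
product of the volumes of a symmetric convex body and its polar lies between
$1/C$ and $C$, and $\vol(\Delta_z-\Delta_z)\le C\vol\Delta_z$ by the
Rogers--Shephard inequality. Using~(\ref{eqn:basic}), we obtain
\begin{equation}
\label{eqn:polar}
\frac1{\vol M_z}\le\frac{4\epsilon}{\vol I_z}\le C\epsilon\vol\Delta_z.
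\end{equation}

Let $c_z$ be the centroid of $\Delta_z$, and let $R_z:=(c_z+\Delta_z)/2$, a subset
of $\Delta_z$. We claim that the sets $R_z$ have bounded overlap. For each
$\xi\in\Delta_z$, Minkowski's theorem on the centroid gives
$c_z-(\xi-c_z)/(n+1)\in\Delta_z$, and so $(n+2)c_z-\xi\in K^*$. Suppose
$\zeta\in R_z\cap R_{z'}$. Then $2\zeta-c_z\in K^*$ and $\zeta\in\Delta_{z'}$, so
\begin{equation*}
\dotprod{\xi}{z'}\le(n+2)\dotprod{c_z}{z'}\le2(n+2)\dotprod{\zeta}{z'}\le2(n+2)
\qquad\text{for all $\xi\in\Delta_z$.}
\end{equation*}
Thus $z'\le2(n+2)z$. By symmetry, $z$ and $z'$ are $2(n+2)$-comparable, and the
claim follows from Lemma~\ref{lem:local}.

Finally, if $(\phi,\sigma)\in\Delta_z$, then
\begin{equation*}
1\ge\sigma h(z)+(\sigma-\|\phi\|_*)\|\pi(z)\|\ge(\sigma-\|\phi\|_*)\,t(z).
\end{equation*}
So every $R_z$ lies in the set where $\|\phi\|_*\le1/\epsilon$ and
$0\le\sigma-\|\phi\|_*\le1/T$. This set has volume at most $C\epsilon^{-n}/T$.
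Therefore $\sum_z\vol\Delta_z=2^{n+1}\sum_z\vol R_z\le C\epsilon^{-n}/T$, and we
conclude using~(\ref{eqn:polar}).
\end{proof}

We now associate a network to any subset $\Sigma$ of the interior of $K$. Choose a
maximal sparse subset $Z$ of $\Sigma$. For each $z\in Z$, choose a maximal set
$X_z\subset V$ such that no difference of distinct points of $X_z$ lies in
$\frac1{12}M_z$. Then $X_z+\frac1{12}M_z=V$, and the number of points of $X_z$ in a
translate of $\lambda M_z$ is bounded in terms of $n$ and $\lambda$.

A \emph{station} is a pair $(z,a)$ with $z\in Z$ and $a\in X_z$. Distinct stations
$(z,a)$ and $(z',a')$ are \emph{adjacent} if $z$ and $z'$ are $8$-comparable and
$a-a'\in40M_z\cap40M_{z'}$. By Lemma~\ref{lem:local}, each station is adjacent to
at most $C$ others.

A \emph{placement} assigns to each station $v=(z,a)$ a point
$p(v)\in a+\frac1{12}M_z$. The segment $[p(v),p(v')]$ between two adjacent stations
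is called a \emph{road}. Every road at $(z,a)$ lies in $a+41M_z$ and has length at
most $41\,t(z)$.

The set $M_z$ may be much wider than $h(z)$. The next lemma shows that the
stations can nevertheless be placed anywhere in their sets, because the changes
in length telescope.

\begin{lemma}
\label{lem:route}
Let $y_1,\dots,y_l$ be elements of $\Sigma$, consecutive ones being
$2$-comparable, and let $x'-x=\pi(y_1+\dots+y_l)$. For every placement, there are
stations $v_0,\dots,v_l$, consecutive ones being equal or adjacent, such that
$\|p(v_0)-x\|\le t(y_1)$, $\|p(v_l)-x'\|\le t(y_l)$, and
\begin{equation*}
\sum_{i=1}^l\|p(v_i)-p(v_{i-1})\|\le t(y_1)+t(y_l)+\sum_{i=1}^lt(y_i).
\end{equation*}
\end{lemma}
\begin{proof}
Put $y_0:=y_1$, $x_0:=x$, and $x_i:=x_{i-1}+\pi(y_i)$ for $i\ge1$. For each $i\ge0$,
choose $z_i\in Z$ that is $2$-comparable to $y_i$, and $a_i\in X_{z_i}$ with
$x_i\in a_i+\frac1{12}M_{z_i}$. Let $v_i:=(z_i,a_i)$. Then
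\begin{equation*}
p(v_i)=x_i+\pi(w_i)
\qquad\text{for some $w_i\in\tfrac16I_{z_i}\subset\tfrac13I_{y_i}$.}
\end{equation*}
This gives the assertions about the endpoints.

For $i\ge1$, we have $w_{i-1}\in\frac23I_{y_i}$. So $u_i:=y_i+w_i-w_{i-1}$ satisfies
$0\le u_i\le2y_i\le4z_i$. Also, $\pi(u_i)=p(v_i)-p(v_{i-1})$. Since $z_{i-1}$ and
$z_i$ are $8$-comparable, it follows that
$a_i-a_{i-1}\in5M_{z_i}\subset40M_{z_{i-1}}$. Hence $v_{i-1}$ and $v_i$ are equal or
adjacent. As $u_i\in K$, we have $\|\pi(u_i)\|\le t(y_i)+t(w_i)-t(w_{i-1})$. Summing
over $i$ completes the proof.
\end{proof}

We will apply this lemma to the following subdivision of a segment of length $R$.
Given $\epsilon>0$, let $k\ge1$ be least such that $2^{-k}R\le\epsilon$, and cut the
segment at distances $R/2,R/4,\dots,R/2^k$ from each end. We call this the
\emph{$\epsilon$-subdivision}. It has $2k$ pieces, the first and last have length at
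most $\epsilon$, and consecutive lengths differ by a factor of at most two.

A \emph{random placement} is one in which the points $p(v)$ are independent and
uniformly distributed in their sets. We use the Lov\'asz Local Lemma in the
following form. Suppose we have countably many events, each an open condition on
finitely many of the variables $p(v)$. Suppose that, for each event $E$, the
probabilities of the events sharing a variable with $E$, including $E$, sum to at
most $1/4$. Then some placement avoids all the events. For finitely many events,
this is~\cite[Lemma~5.1.1]{AS} with weights equal to twice the probabilities. The
general case follows because the space of placements is compact.

\section{Proof of Theorem~\ref{thm:unit}}

Each road will become a path in the graph, and only boundedly many paths can be
accommodated near any one point. We first arrange this over a finite range of
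scales. Families of segments are counted with multiplicity.

\begin{lemma}
\label{lem:range}
For each integer $b\ge2$, there is a number $D$ such that, for all large enough
$\rho$, there is a family $\roads$ of segments in $V$, each of length at most
$82\rho^b$, with the following properties.
\begin{itemize}
\item[(i)] Each open ball of radius $\rho$ meets at most $D$ members of $\roads$.
\item[(ii)] If $\|x-x'\|\le\rho^b$, then there is a polygonal path made of at most
$Cb\log\rho$ members of $\roads$ that starts within $2\rho^2$ of $x$, ends within
$2\rho^2$ of $x'$, and has length at most $\|x-x'\|+Cb\rho^2\log\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\epsilon:=\rho^2$ and $L:=\rho^b$. Let $\roads$ consist of the roads of the
network associated to
\begin{equation*}
\Sigma:=\{(x,\|x\|+\epsilon)\mid\|x\|\le L\}.
\end{equation*}
Since $t(z)\le2L$ on $\Sigma$, the bound on the lengths holds. If
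$x=x_0,\dots,x_l=x'$ is the $\epsilon$-subdivision of $[x,x']$, then
Lemma~\ref{lem:route} applies to $y_i:=(x_i-x_{i-1},\|x_i-x_{i-1}\|+\epsilon)$ and
gives~(ii), whatever the placement. It remains to find a placement satisfying~(i).

Splitting $Z$ into dyadic ranges of $t(z)$ and using Lemma~\ref{lem:count}, we get
\begin{equation}
\label{eqn:total}
\sum_{z\in Z}\frac{t(z)}{\vol M_z}\le Cb\,\epsilon^{1-n}\log\rho.
\end{equation}
In particular, $Z$ is finite, by~(\ref{eqn:basic}).

Take a random placement, and let $U$ be an open ball with centre $u$ and radius
$2\rho\le\epsilon$. A road at $(z,a)$ can meet $U$ only if $a\in u+42M_z$. So, for
each $z$, there are at most $C$ roads to consider. Divide one of these into
$\lceil41\,t(z)/\rho\rceil$ equal parts. If it meets $U$, then a point of division
or an endpoint lies within $3\rho$ of $u$. Each such point is a fixed convex
combination of $p(v)$ and $p(v')$, where $v=(z,a)$ and $v'=(z',a')$. One of the two
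coefficients is at least $1/2$, and $\vol M_{z'}\ge8^{-n}\vol M_z$, so the point has
density at most $C/\vol M_z$. The road therefore meets $U$ with probability at most
$C\rho^{n-1}t(z)/\vol M_z$. By~(\ref{eqn:total}), the expected number of roads
meeting $U$ is at most
\begin{equation*}
Cb\,\rho^{1-n}\log\rho\le\rho^{-1/2}\qquad\text{for $\rho$ large enough.}
\end{equation*}

Let $k:=2nb+2$, and let $E_u$ be the event that $U$ meets $k$ roads, no two of which
share a station. Such roads are independent, so $E_u$ has probability at most
$\rho^{-k/2}=L^{-n}/\rho$. Let $u$ range over a maximal $\rho$-separated subset of
$V$. The event $E_u$ depends only on stations $(z,a)$ with $\|a-u\|\le84L$, and so
shares variables with at most $CL^n$ of the events. For large $\rho$, the Local Lemma
gives a placement avoiding them all.

Since each station has at most $C$ roads, each ball $U$ then meets at most $D:=Ck$
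roads. Every open ball of radius $\rho$ is contained in one of the balls $U$.
\end{proof}

Given a graph $G$ on $\Z^n$, we extend $d_G$ to a pseudometric on $V$ by rounding
coordinates down.

\begin{lemma}
\label{lem:graph}
For each integer $D$, there exist $r$ and $C_1$, depending only on $D$ and the norm,
with the following property. Let $\kept$ be a family of segments such that each open
ball of radius $r$ meets at most $D$ of them. Then there is a graph $G$ on $\Z^n$ of
maximum degree three such that
\begin{align}
\label{eqn:coarse}
\|x-y\|-C_1\le d_G(x,y)&\le C_1\|x-y\|+C_1&&\text{for all $x,y\in V$,}\\
\label{eqn:along}
d_G(x,y)&\le\|x-y\|+C_1&&\text{for all $T\in\kept$ and $x,y\in T$.}
\end{align}
\end{lemma}
\begin{proof}
Let $\kappa$ be the diameter of the unit cube. Since $n\ge2$, we can choose an integer
$A$ with $A^n\ge(2n+2D)(\kappa A+1)$. Let $r:=2\kappa A$, and partition $V$ into the
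cubes $Aj+[0,A)^n$, $j\in\Z^n$. Each cube meets at most $D$ segments.

Along each segment, mark points at unit spacing starting from one end, and join
consecutive ones by edges. Different segments receive different vertices, even
where they cross. Each cube contains at most $D(\kappa A+1)$ marked vertices. Give
it further vertices so that it has exactly $A^n$, and join these new vertices in a
path. On this path, choose $2n+D$ \emph{ports}, any two at least $\kappa A$ edges
apart.

For each pair of cubes with a common facet, join a port of one to a port of the
other. For each cube and each segment having marked vertices in it, join one of
these vertices to a port of the cube. Use no port twice. All degrees are then at
most three. Identify the vertices of each cube with its $A^n$ lattice points in any
way.

The vertices of a cube span a connected subgraph, and neighbouring cubes are
joined. This gives the upper bound in~(\ref{eqn:coarse}). Following the marked
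vertices of a segment then gives~(\ref{eqn:along}).

For the lower bound, define a map $F$ from the vertices to $V$. Send each marked
vertex, and any port joined to it, to the marked point. Send two ports joined across
a facet to the centre of that facet. On the remainder of the path in each cube,
interpolate linearly between consecutive used ports, and let $F$ be constant beyond
the first and last. The images of adjacent vertices are at distance at most $1$,
and $\|F(x)-x\|\le\kappa A$. Hence $d_G(x,y)\ge\|x-y\|-2\kappa A$ on $\Z^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Choose an integer $s\ge2$ such that $b:=2^{s-1}$ satisfies $6/b\le\eta$. Let $D$ be
given by Lemma~\ref{lem:range}, and let $r$ and $C_1$ be given by
Lemma~\ref{lem:graph} with $2sD$ in place of $D$. Put $\rho_g:=\rho_0^{2^g}$ for
$g\ge0$, so that $\rho_{g+s}=\rho_g^{2b}$. We take $\rho_0\ge2r$ so large that
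$83\rho_g^b<\rho_{g+s}/2$ and Lemma~\ref{lem:range} supplies a family $\roads_g$ for
each $\rho_g$.

Fix $N$. The constants $C_2,C_3,\dots$ below will not depend on it. We define families
$\kept_N,\kept_{N-1},\dots,\kept_0$ in this order, with $\kept_j$ empty for $j>N$. From
each segment of $\roads_g$, remove the points at distance less than $\rho_g$ from a
member of $\bigcup_{j\ge g+s}\kept_j$. Let $\kept_g$ consist of those components of the
remainders that have length at least $\rho_g$.

We claim that an open ball $U$ of radius $\rho_g/2$ meets at most $2sD$ members of
$\bigcup_{j\ge g}\kept_j$. Let $i\ge g$ be least such that $U$ meets a member of
$\kept_i$. By construction, $U$ meets no member of $\kept_j$ with $j\ge i+s$. For
$i\le j<i+s$, it meets at most $D$ segments of $\roads_j$. It meets at most two
retained components of each, for otherwise it would contain a whole one, of length at
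least $\rho_g$. This proves the claim.

Taking $g=0$, we see that Lemma~\ref{lem:graph} applies to $\kept:=\bigcup_g\kept_g$.
Let $G_N$ be the resulting graph. We show next that the removals cost little:
\begin{equation}
\label{eqn:repair}
d_{G_N}(p,q)\le\|p-q\|+C_2\rho_g
\qquad\text{for all $g\le N$ and $[p,q]\in\roads_g$.}
\end{equation}
The $\rho_g$-neighbourhood of $[p,q]$ lies in an open ball of radius $\rho_{g+s}/2$. By
the claim, at most $2sD$ segments cause removals from $[p,q]$, and by convexity each
removes an interval. The endpoints of these intervals cut $[p,q]$ into at most
$4sD+1$ parts. Each part lies within $\rho_g$ of a single member of $\kept$, or else is
shorter than $\rho_g$. Applying (\ref{eqn:coarse}) and~(\ref{eqn:along}) to each part
gives~(\ref{eqn:repair}).

Now let $x,y\in\Z^n$ and $R:=\|x-y\|$, and suppose that $\rho_0^b<R\le\rho_N^b$. Take the
least $g$ with $R\le\rho_g^b$. Then $R>\rho_{g-1}^b=\rho_g^{b/2}$. We
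apply~(\ref{eqn:repair}) to each segment of the path given by
Lemma~\ref{lem:range}(ii), and (\ref{eqn:coarse}) at its two ends, to get
\begin{equation*}
d_{G_N}(x,y)-R\le C_3\rho_g^2\log\rho_g\le C_3\rho_g^3\le C_3R^{6/b}\le C_3R^\eta.
\end{equation*}
There are only finitely many values of $x-y$ with $R\le\rho_0^b$, and these are covered
by~(\ref{eqn:coarse}). Thus
\begin{equation}
\label{eqn:finite}
R-C_1\le d_{G_N}(x,y)\le R+C_4R^\eta\qquad\text{whenever $R\le\rho_N^b$.}
\end{equation}

By~(\ref{eqn:coarse}), every edge of every $G_N$ joins points at distance at most
$1+C_1$. So there is a graph $G$ with which some subsequence of $(G_N)_N$ eventually
agrees on each finite set. Paths of bounded length from a given vertex remain in a
fixed finite set. Hence both inequalities in~(\ref{eqn:finite}) hold in $G$ for all $x$
and $y$, as does the bound on the degrees.
\end{proof}

\section{Proof of Theorem~\ref{thm:long}}
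\label{sec:long}

Here each road is a single edge, and only the stations must be kept apart. This
allows us to let the permitted waste decay with the length of the road. For $A\ge1$,
define
\begin{equation*}
\epsilon(r):=A\,(1+r/A)^{-1/n}
\qquad\text{and}\qquad
\Sigma_A:=\big\{\big(x,\|x\|+\epsilon(\|x\|)\big)\mid x\in V\big\}.
\end{equation*}

\begin{lemma}
\label{lem:separate}
For some $A$ depending only on $n$, the network associated to $\Sigma_A$ has a
placement in which distinct stations are at distance at least $1$.
\end{lemma}
\begin{proof}
For $k\ge0$, the elements $z\in Z$ with $2^k\le1+\|\pi(z)\|/A<2^{k+1}$ satisfy the
hypotheses of Lemma~\ref{lem:count} with $T=A2^{k-1}$ and $\epsilon=A2^{-(k+1)/n}$.
Therefore
\begin{equation*}
\sum_{z\in Z}\frac1{\vol M_z}\le CA^{-n}\sum_{k\ge0}2^{-k/n}\le CA^{-n}.
\end{equation*}
For each $z$, a point of $V$ lies in at most $C$ of the sets $a+\frac1{12}M_z$,
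$a\in X_z$. So, in a random placement, the densities of all the points $p(v)$ sum to
at most $CA^{-n}$ everywhere. Hence, for each station $v$, the probabilities of the
events $\|p(v)-p(v')\|<1$, $v'\ne v$, sum to at most $CA^{-n}$. We choose $A$ so that
this is at most $1/8$ and apply the Local Lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $P$ be the set of points $p(v)$ given by Lemma~\ref{lem:separate}. It is
$A$-dense, by Lemma~\ref{lem:route} with $l=1$ and $y_1=(0,A)$. Join two points of $P$
if their stations are adjacent or if they are at distance at most $2A$. Since $P$ is
$1$-separated, the degrees are at most $C$.

The lower bound on $d$ is the triangle inequality. For the upper bound, let
$x,x'\in P$, let $x=x_0,\dots,x_l=x'$ be the $A$-subdivision of $[x,x']$, and put
\begin{equation*}
r_i:=\|x_i-x_{i-1}\|,\qquad y_i:=\big(x_i-x_{i-1},\,r_i+\epsilon(r_i)\big).
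\end{equation*}
Consecutive values of $r_i$, and of $\epsilon(r_i)$, differ by a factor of at most
two. So consecutive $y_i$ are $2$-comparable. Also, $t(y_1)$ and $t(y_l)$ are at most
$2A$. If $l>2$, then the $r_i$ exceed $A/2$ and grow geometrically from each end towards
the middle. In all cases, therefore, $\sum_i\epsilon(r_i)\le CA$. The ends of the path
given by Lemma~\ref{lem:route} are equal or joined to $x$ and $x'$, and we conclude that
\begin{equation*}
d(x,x')\le8A+\sum_i\big(r_i+\epsilon(r_i)\big)\le\|x-x'\|+C.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}

Let $\mu$ be a compactly supported probability measure on $\R$ with mean $b$, and let
$H(q):=\int(q-\beta)_+\,d\mu(\beta)$. To a sequence $(\beta_j)_{j\ge1}$, we associate the
errors
\begin{equation*}
E(N,q):=\sum_{j=1}^N(q-\beta_j)_+-NH(q)
\qquad\text{and}\qquad
e(N):=\sum_{j=1}^N(b-\beta_j).
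\end{equation*}
If the measure and the sequence lie in $[\alpha,\alpha']$, then $E(N,q)=0$ for
$q\le\alpha$ and $E(N,q)=e(N)$ for $q\ge\alpha'$. We write $|E|$ and $|e|$ for the suprema
of the absolute values over all $N\ge0$ and $q\in\R$.

\begin{lemma}
\label{lem:sequence}
Suppose that $\mu$ is finitely supported in a closed interval of length $\ell$. Then
there is a sequence in the support of $\mu$ with $|e|\le\ell$ and $|E|\le13\ell$.
\end{lemma}
\begin{proof}
We first examine the effect of interleaving. Let $\mu=\lambda\mu_1+(1-\lambda)\mu_2$, with
the support of $\mu_1$ to the left of that of $\mu_2$, and take a sequence in each
support. Interleave them so that the first $N$ terms consist of the first $N_1$ terms of
one and the first $N_2$ of the other. With $\theta:=N_1-\lambda N$,
\begin{align*}
E(N,q)&=E_1(N_1,q)+E_2(N_2,q)+\theta\,\big(H_1(q)-H_2(q)\big),\\
e(N)&=e_1(N_1)+e_2(N_2)+\theta\,(b_2-b_1).
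\end{align*}
The function $H_1-H_2$ is nondecreasing and goes from $0$ to $b_2-b_1$. Moreover, for each
$q$, either $E_2(N_2,q)=0$ or $E_1(N_1,q)=e_1(N_1)$. Putting
$\Theta:=\sup_N|\theta|(b_2-b_1)$, we deduce that
\begin{gather}
\label{eqn:mergeE}
|E|\le\max(|E_1|,|E_2|)+|e_1|+\Theta,\\
\label{eqn:mergee}
|e|\le|e_1|+|e_2|+\Theta,\qquad\Theta\le|e|+|e_1|+|e_2|.
\end{gather}

We now argue by induction on the number of atoms, the case of one atom being trivial.
Let $\mu_-$ and $\mu_+$ be the normalised restrictions of $\mu$ to $(-\infty,b]$ and
$(b,\infty)$. Each has fewer atoms than $\mu$, and they lie in intervals whose lengths
satisfy $\ell_-+\ell_+=\ell$.

Split $\mu_-$ again at the midpoint of its interval, and apply the induction hypothesis
to the two halves. Interleave the two sequences in proportion to their masses, so that
$|\theta|\le1$ and $\Theta\le\ell_-$. If one half has no mass, just use the sequence for
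the other. By (\ref{eqn:mergeE}) and~(\ref{eqn:mergee}), we obtain a sequence for $\mu_-$
with $|e_-|\le2\ell_-$ and $|E_-|\le8\ell_-$. Do the same for $\mu_+$.

Finally, interleave these two sequences by the following rule: after $N$ terms, take the
next term from the sequence for $\mu_+$ if $e(N)\ge0$, and from that for $\mu_-$ otherwise.
Each step changes $e$ by at most $\ell$, downwards in the first case and upwards in the
second. So $|e|\le\ell$. Now~(\ref{eqn:mergee}) gives $\Theta\le3\ell$, and
(\ref{eqn:mergeE}) gives $|E|\le8\ell+2\ell+3\ell$.
\end{proof}

\begin{lemma}
\label{lem:twosided}
For every probability measure $\mu$ on $[0,1]$, there is a sequence $(\beta_j)_{j\in\Z}$ in
$[0,1]$ such that
\begin{equation*}
\Big|\sum_{k\le j<l}(q-\beta_j)_+-(l-k)H(q)\Big|\le26
\qquad\text{for all $k\le l$ and $q\in\R$.}
\end{equation*}
\end{lemma}
\begin{proof}
Let $(\mu_i)_i$ be finitely supported probability measures on $[0,1]$ converging weakly to
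$\mu$. Apply Lemma~\ref{lem:sequence} to $\mu_i$, and index the resulting sequence starting
from $-i$. It satisfies the required inequality for $\mu_i$ whenever $k\ge-i$. Any
pointwise limit of a subsequence has the stated property.
\end{proof}

For a probability measure $\nu$ on $[0,1]$, define the seminorm
\begin{equation*}
N_\nu(x_1,x_2):=\int\big|(1-s)x_1-sx_2\big|\,d\nu(s).
\end{equation*}
Given a sequence $(\beta_k)_{k\in\Z}$ and $u\in[0,1]$, there is a function $f_u$ on $\Z^2$,
vanishing at the origin, such that
\begin{equation}
\label{eqn:f}
f_u(x+e_1)-f_u(x)=\mathbf 1_{u<\beta_k},\qquad
f_u(x+e_2)-f_u(x)=-\mathbf 1_{u\ge\beta_k},
\end{equation}
where $k:=x_1+x_2$. Indeed, $f_u(x)$ is $x_1$ minus a function of $k$.

\begin{lemma}
\label{lem:sector}
For each $\nu$, the sequence can be chosen so that
\begin{equation*}
\Big|\int_0^1|f_u(y)-f_u(x)|\,du-N_\nu(y-x)\Big|\le78
\qquad\text{for all $x,y\in\Z^2$.}
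\end{equation*}
\end{lemma}
\begin{proof}
Let $s:[0,1]\to[0,1]$ be a nondecreasing map carrying Lebesgue measure to $\nu$. There is a
probability measure $\mu$ on $[0,1]$ with $\mu([0,u])=s(u)$ for almost every $u$. Then
$H(q)=\int_0^qs(u)\,du$ on $[0,1]$. Take the sequence given by Lemma~\ref{lem:twosided}.

We may assume that $k:=x_1+x_2$ is at most $l:=y_1+y_2$. The two quantities to be compared
are the $L^1$ norms of
\begin{equation*}
u\mapsto y_1-x_1-\sum_{k\le j<l}\mathbf 1_{u\ge\beta_j}
\qquad\text{and}\qquad
u\mapsto y_1-x_1-(l-k)s(u).
\end{equation*}
The integrals of these functions over any interval $[0,q]$ differ by at most $26$. Both
functions are nonincreasing, and every nonincreasing $\psi$ satisfies
\begin{equation*}
\int_0^1|\psi|=\max_{q\in[0,1]}\Big(2\int_0^q\psi-\int_0^1\psi\Big).
\end{equation*}
The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
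Every symmetric planar convex body is a zonoid. Applying this to the dual ball, we can
write the norm as an integral of absolute values of linear forms. Each linear form is a
multiple of $(1-s)x_1\mp sx_2$ for some $s\in[0,1]$. So
\begin{equation*}
\|(x_1,x_2)\|=c\,N_\nu(x_1,x_2)+c'N_{\nu'}(x_1,-x_2)
\end{equation*}
for some probability measures $\nu,\nu'$ and some $c,c'\ge0$. Evaluating at $e_1$ and $e_2$
shows that $c+c'=m$. Let $f_u$ and $f'_u$ be given by Lemma~\ref{lem:sector} for $\nu$ and
$\nu'$, and put $g_u(x_1,x_2):=f'_u(x_1,-x_2)$. The pseudometric
\begin{equation*}
\delta(x,y):=c\int_0^1|f_u(y)-f_u(x)|\,du+c'\int_0^1|g_u(y)-g_u(x)|\,du
\end{equation*}
differs from $\|x-y\|$ by at most $78m$.

Give each edge $xy$ of the grid the weight $\delta(x,y)\in[0,m]$. The triangle inequality
gives $d\ge\delta$. To prove that $d=\delta$, it is enough to join any $x$ and $y$ by a
path along which every $f_u$ and every $g_u$ is monotone.

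Exchanging $x$ and $y$ if necessary, and using the reflection that exchanges the roles of
$f$ and $g$, we may assume that $y-x=(a,a')$ with $a,a'\ge0$. A path from $x$ to $y$ with
steps $e_1$ and $e_2$ takes one step for each index $k$ with $x_1+x_2\le k<y_1+y_2$. We take
the step $e_1$ at the $a$ indices where $\beta_k$ is smallest, breaking ties arbitrarily,
and $e_2$ at the others.

By~(\ref{eqn:f}), each $g_u$ is nondecreasing under both kinds of step. If $f_u$ increased
at index $k$ and decreased at index $k'$, then these steps would be $e_1$ and $e_2$
respectively, and $\beta_{k'}\le u<\beta_k$. This contradicts the choice of the path.
\end{proof}

\section{Examples}

\begin{example}
Lemma~\ref{lem:count} is sharp for quite different reasons in different spaces. Let
$z=(x,\|x\|+\epsilon)$ with $\|x\|=T\ge\epsilon$, so that
\begin{equation*}
M_z=\{u\mid\|x+u\|+\|x-u\|\le2T+2\epsilon\}.
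\end{equation*}
For the Euclidean norm, this is an ellipsoid with volume of order
$T(T\epsilon)^{(n-1)/2}$, and a sparse set can contain of the order of
$(T/\epsilon)^{(n-1)/2}$ such points $z$. For the $\ell^1$ norm, the volume is of order
$T\epsilon^{n-1}$ when $x$ is on a coordinate axis, so a single term attains the bound. In
the first case the roads are spread over many directions, while in the second they
concentrate near the vertices of the unit ball.
\end{example}

\begin{example}
\label{ex:uniform}
Every normed plane is approximated with bounded error by a uniform graph. With $d$ as in
Theorem~\ref{thm:plane}, join $x,y\in\Z^2$ by an edge of length $d(x,y)$ whenever
$1\le d(x,y)\le2+m$. The degrees are bounded, since $d$ is close to the norm. A shortest path
of the grid with length at least $1$ can be cut into pieces with lengths in $[1,2+m]$. So
the new distance equals $d(x,y)$ when $d(x,y)\ge1$. When $d(x,y)<1$, it is bounded, as one
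sees by passing through a point $z$ with $2\le d(x,z)\le2+m$.
\end{example}

\begin{example}
Consider one of the graphs of Theorem~\ref{thm:long} or Example~\ref{ex:uniform}, with a base
vertex $o$. Any sequence of vertices $z_i$ going to infinity has a subsequence along which
both $d(\cdot,z_i)-d(o,z_i)$ and $\|\cdot-z_i\|-\|o-z_i\|$ converge, and the two limits
differ by a bounded amount. Since the vertices form a net, the graph and the normed space
have the same horofunctions modulo bounded functions.

By~\cite[Theorem~1.1]{Walsh}, the Busemann points of $V$ are, up to additive constants, the
functions $x\mapsto\max_{\phi\in F}\phi(x-p)$, where $p\in V$ and $F$ is a proper extreme set
of the dual ball. Thus each such $F$ gives its own class of horofunctions of the graph. In
the plane there are no other classes, since there every horofunction of the norm is a
Busemann point~\cite{Walsh}.
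\end{example}

\begin{example}
\label{ex:fpp}
For every norm on $\R^n$ and every $\eta>0$, there is a stationary ergodic first-passage
percolation on $\Z^n$ with bounded weights whose passage times satisfy, almost surely and for
all $x$ and $y$,
\begin{equation*}
\big|\,T(x,y)-\|x-y\|\,\big|\le
\begin{cases}
C_5,&\text{if $n=2$,}\\
C_5\|x-y\|^\eta,&\text{if $n\ge3$,}
\end{cases}
\end{equation*}
where $C_5$ is not random.

We first find one such weighting. For $n=2$, this is Theorem~\ref{thm:plane}. For $n\ge3$,
take the graph $G$ of Theorem~\ref{thm:unit}, whose edges join points at distance at most
some $r$. After a small generic perturbation of $\Z^n$ with a large period, the segments
joining such pairs meet only at common endpoints. There are finitely many local
configurations, and at most three edges of $G$ at each vertex. So, after dilating by a large
factor $A$, we can replace the edges of $G$ by lattice paths of bounded length that meet only
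at their ends. Spread a weight of $A$ evenly over each of these paths, and give all other
edges a fixed large weight. An edge of the latter kind only connects places at bounded
distance in $G$, and so creates no shortcut. The passage times then differ by a bounded amount
from $A\,d_G(x/A,y/A)$, which gives the estimate.

The weightings that satisfy the estimate and a fixed bound on the weights form a nonempty
translation-invariant set. This set is compact, because the lower bound on $T$ confines nearly
shortest paths between two given points to a fixed finite region. It therefore carries an
ergodic invariant probability measure.
\end{example}

\end{document}
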